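\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\IK}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\contr}{contr}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{crit}[theo]{Criterion}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{conv}[theo]{Convention}

\begin{document}

\title{The sharp degree bound for 24 rational curves on K3 surfaces}
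\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a K3 surface of degree greater than $55d^2$ in characteristic $p\neq2,3$ carries no more than 24 rational curves of degree at most $d$. The constant $55$ is optimal. In fact, for every $d\geq2$ we determine the exact largest degree in which 25 such curves occur; it is reached on Vinberg's surface $X_4$. We also find the optimal constants in characteristics $2$ and $3$, and sharp degree bounds which force the curves into the fibres of a genus one fibration.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K3 surface of degree $2h$, that is, with a very ample divisor $H$ such that $H^2=2h$. For $d\in\NN$ write $r_d$ for the number of rational curves $C\subset X$ with $C.H=d$, and put
\[
S_d=r_1+\dots+r_d .
\]
Over $\CC$, Miyaoka \cite{Miyaoka} proved that $r_d\leq24$ once $2h>100d^2$. Rams and Sch\"utt \cite[Thm.~1.1]{RS} strengthened this to
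\begin{equation}\label{eq:RS}
S_d\leq 24\quad\text{for}\quad 2h>84d^2
\end{equation}
in every characteristic $p\neq2,3$, and showed that the number 24 cannot be lowered. Later work treats quasi-polarizations \cite{RS-quasi} and asks, for $h\gg0$, when 24 is attained by smooth curves \cite{RS-conics}, \cite{DR}. To our knowledge, a better range than \eqref{eq:RS} is known only for lines over $\CC$. There Degtyarev's computer-aided classification \cite{Degt} shows that $2h=28$ is the last degree with more than 24 lines.

Here we find the last degree for all $d\geq2$. Let $\cP$ be the graph on 25 vertices obtained from the Petersen graph by inserting one new vertex in each edge.

\begin{theo}\label{thm}
Let $d\in\NN$, and consider K3 surfaces of degree $2h$ in characteristic $p\neq2,3$.
\begin{enumerate}
\item[(i)] If $2h>55d^2$, then $S_d\leq24$.
\item[(ii)] If $2h>48d^2$ and $S_d>24$, then $S_d=25$, and the 25 curves are smooth with dual graph $\cP$.
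\item[(iii)] For $d\geq2$, the largest degree of a K3 surface with $S_d>24$ equals
\[
\begin{cases}
55d^2 & \text{if $d$ is even,}\\
55d^2-p & \text{if $d$ is odd, $p\equiv3\bmod4$ and $p<12d$,}\\
55d^2-12d-1 & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theo}

For instance, there is a K3 surface of degree 220 with 25 conics, and none of higher degree. The examples in (iii) are models of the surface $X_4$ studied by Vinberg \cite{Vinberg}.

In characteristics $2$ and $3$, a quasi-elliptic fibration can supply infinitely many rational curves of the same degree. In high degree, this is the only way to exceed 24.

\begin{theo}\label{thm2}
Let $d\in\NN$, and let $X$ be a K3 surface of degree $2h$ in characteristic $p\in\{2,3\}$.
\begin{enumerate}
\item[(i)] If $\rho(X)\leq20$, then Theorem \ref{thm} (i), (ii) hold for $X$.
\item[(ii)] Let $2h>91d^2$ if $p=2$, and $2h>78d^2$ if $p=3$. If $S_d>24$, then all rational curves of degree at most $d$ lie in fibres of one quasi-elliptic fibration. Neither constant can be lowered.
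\end{enumerate}
\end{theo}

The corresponding constants in \cite[Thms.~1.2, 1.3]{RS} are $84$ for (i), and $92.5$ and $86$ for (ii).

By \cite[Thm.~1.1 (ii)]{RS}, the curves are fibre components whenever $S_d>21$ and $h\gg0$. Our last theorem makes this effective.

\begin{theo}\label{thm3}
Let $(\gamma_0,\dots,\gamma_4)=(1240,\,620,\,\frac{399}2,\,91,\,78)$. Let $X$ be a K3 surface of degree $2h$ in any characteristic. If
\[
S_d\geq\rho(X)+j\quad\text{and}\quad 2h>\gamma_jd^2
\]
for some $j\in\{0,\dots,4\}$, then all rational curves of degree at most $d$ lie in fibres of one genus one fibration. Each $\gamma_j$ is optimal for complex surfaces with $S_d\geq20+j$, and $\gamma_0$ is optimal for surfaces with $S_d>21$ in characteristic $7$.
\end{theo}

For lines over $\CC$, the bound $2h>1240$ is due to Degtyarev \cite{Degt}.

\begin{rem}\label{rem:lines}
For $d=1$ and $p\neq2,3$ we obtain $S_1\leq24$ whenever $2h>48$, and a surface of degree 48 with 25 lines in characteristic $7$. We do not determine the last degree for lines in the other positive characteristics.
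\end{rem}

From \cite{Degt} and \cite{RS} we take the strategy of bounding $h$ by the Hodge index theorem on small hyperbolic configurations, and of counting the multisections of a suitable fibre. We add three tools. Nonnegative test divisors handle curves of different degrees at once, and may be read off from graphs that are only immersed in the configuration. A small matrix on the trivalent vertices controls the shape of the configuration. Finally, Szpiro's inequality reduces the case $p\geq5$ to the same count as $p=0$.

\begin{conv}
The ground field is algebraically closed of characteristic $p\geq0$. Curves are irreducible, and rational curves may be singular.
\end{conv}

\section{Set-up}

We use the following standard facts about a K3 surface $X$ (see \cite{Huybrechts} and \cite[\S5]{RS}).

\begin{enumerate}
\item[(F1)] By the Hodge index theorem, two orthogonal nonzero effective $\QQ$-divisors with nonnegative squares are both isotropic.
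\item[(F2)] A curve of square zero is a fibre of a genus one fibration. So is the fundamental cycle of an extended Dynkin diagram of $(-2)$-curves.
\item[(F3)] An elliptic fibration on $X$ has at most 24 rational fibre components. A quasi-elliptic one requires $p\in\{2,3\}$ and $\rho(X)=22$.
\item[(F4)] Let $X$ have a genus one fibration. Suppose that $\rho(X)>20$, or that $p>0$, $\rho(X)\geq20$ and Frobenius vanishes on $H^2(\mathcal O_X)$. Then $\rho(X)=22$, and $\Pic(X)$ has discriminant group $(\ZZ/p\ZZ)^{2\sigma}$ with $\sigma\geq1$ \cite{Artin}.
\end{enumerate}

The examples rely on Saint-Donat's results \cite{SD}, cf.\ \cite[\S2]{RS}.

\begin{crit}\label{crit}
Let $p\neq2$ and $H^2>8$. Suppose that $H.C>0$ for all curves $C$, and $H.C>2$ for those with $C^2=0$. Then $H$ is very ample.
\end{crit}

We identify a set $\Gamma$ of rational curves on $X$ with its dual graph. A \emph{fibre in $\Gamma$} is a divisor as in (F2) whose components belong to $\Gamma$. We call $\Gamma$ \emph{hyperbolic} if it supports a divisor of positive square.

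\begin{lemm}[{cf.\ \cite[\S\S4, 5]{RS}}]\label{lem:para}
If $\Gamma$ is not hyperbolic and $\#\Gamma\geq\rho(X)$, then $\Gamma$ consists of fibre components of one genus one fibration.
\end{lemm}

\begin{proof}
For reasons of rank, $\Gamma$ is not negative definite. Hence it contains a fibre $F$. If $F.C>0$ for some $C\in\Gamma$, then $(2F+C)^2>0$, which is excluded.
\end{proof}

\section{Preparations}

Let $\Gamma$ be a finite hyperbolic set of rational curves. Its span in $\Pic(X)\otimes\QQ$ is nondegenerate, and the corank $\kappa$ of its Gram matrix satisfies
\begin{equation}\label{eq:kappa}
\kappa\geq\#\Gamma-\rho(X).
\end{equation}
For $D=\sum a_CC$ put $\wt(D)=\sum a_C$, and define
\[
\mu=\mu(\Gamma)=\inf\Big\{\frac{\wt(D)^2}{D^2}\;:\;D\in\RR_{\geq0}\Gamma,\ D^2>0\Big\}.
\]
This is finite, since replacing each $a_C$ by $|a_C|$ does not decrease $D^2$. If all curves in $\Gamma$ have degree at most $d$, then $H^2D^2\leq(H.D)^2\leq d^2\wt(D)^2$. Thus
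\begin{equation}\label{eq:hodge}
2h\leq\mu\, d^2 .
\end{equation}
It remains to bound $\mu$, which involves neither $H$ nor $d$.

\subsection{Fibres}
Let $F$ be a fibre in $\Gamma$. Denote by $m(F)$ the number of multisections of $|F|$ in $\Gamma$ (sections included), and by $c(F)\geq1$ the number of members of $|F|$ that are fibres in $\Gamma$. As $\Gamma$ is hyperbolic, $m(F)\geq1$. Each multisection meets all $c(F)$ fibres, so it has at least $c(F)$ neighbours.

Delete from $\Gamma$ the multisections and one component of each of these $c(F)$ fibres. The remaining
\begin{equation}\label{eq:r}
r(F)=\#\Gamma-m(F)-c(F)
\end{equation}
curves have negative definite Gram matrix. With $F$ and one multisection they span a space of dimension $r(F)+2$. Therefore
\begin{equation}\label{eq:mc}
m(F)+c(F)\geq\kappa+2,
\end{equation}
and in case of equality that space is the whole span of $\Gamma$.

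Let $w=\wt(F)$ and let $C\in\Gamma$ be a multisection. Then $D=(2w+1)F+wC$ has $D^2\geq\wt(D)=2w(w+1)$, so
\begin{equation}\label{eq:w}
\mu\leq2w(w+1).
\end{equation}

\begin{assumption}
Until the end of Section \ref{s:large}, we assume $\mu>48$.
\end{assumption}

Then no curve and no sum of two curves in $\Gamma$ has positive square. By \eqref{eq:w}, all fibres in $\Gamma$ have weight at least $5$. Hence $\Gamma$ is a simple graph of $(-2)$-curves, of girth at least $5$.

\subsection{Test divisors}
Let $T$ be a finite simple graph. An \emph{immersion} $T\to\Gamma$ is a graph homomorphism that is injective on the neighbours of each vertex. For a labelling $a$ of the vertices of $T$ by nonnegative reals, put
\[
|a|=\sum_ta_t,\qquad q(a)=2\sum_{\text{edges }tt'}a_ta_{t'}-2\sum_ta_t^2 .
\]

\begin{lemm}\label{lem:imm}
If $T$ immerses in $\Gamma$ and $q(a)\geq|a|>0$, then $\mu\leq|a|$.
\end{lemm}

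\begin{proof}
Put $b_C=(\sum_{t\mapsto C}a_t^2)^{1/2}$ and $D=\sum b_CC$. Then $\wt(D)\leq|a|$ and $\sum b_C^2=\sum a_t^2$. The edges of $T$ above a given edge $CC'$ are pairwise disjoint. By Cauchy--Schwarz, the sum of $a_ta_{t'}$ over them is at most $b_Cb_{C'}$. Hence $D^2\geq q(a)\geq|a|$.
\end{proof}

\begin{lemm}\label{lem:B}
Let $F$ be a fibre in $\Gamma$ of weight $w$. For integers $1\leq m\leq\min(m(F),w)$ and $1\leq c\leq\min(c(F),3)$ one has
\[
\mu\leq B(w,m,c):=2w+\frac{2w^2}m-(c-1)\frac{(w-m)^2}{2m}.
\]
The right-hand side increases with $w$.
\end{lemm}

\begin{proof}
Let $T$ consist of the graph of $F$, of $m$ multisections with their edges to $F$, and of $c-1$ new leaves at each of these multisections. Sending the new leaves to neighbours in $c-1$ other fibres gives an immersion. Put
\[
y=w/m,\qquad z=(y-1)/2,\qquad x=1+2y-(c-1)z .
\]
Label the components of $F$ by $x$ times their multiplicity, the multisections by $y$, and the new leaves by $z$. Then
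\[
|a|=wx+my+m(c-1)z,\qquad q(a)\geq2my(x-y)+2m(c-1)z(y-z).
\]
Both right-hand sides equal $B(w,m,c)$, so Lemma \ref{lem:imm} applies.
\end{proof}

\begin{lemm}\label{lem:cubic}
Suppose that $\mu>84$ or $\kappa\geq3$. Then $\Gamma$ has girth at least $7$, and all valencies are at most $3$. In particular, $c(F)\leq3$ for every fibre $F$ in $\Gamma$.
\end{lemm}

\begin{proof}
A shorter cycle, or a vertex of higher valency, gives a fibre $F$ of weight at most $6$. If $\mu>84$, this contradicts \eqref{eq:w}. Let $\kappa\geq3$. Since $B(6,2,1)=48$, any such fibre has $m(F)=1$, so $c(F)\geq4$ by \eqref{eq:mc}. The multisection and four of its neighbours, taken from different fibres, form a $\tilde D_4$. Each of the four has a further neighbour inside its own fibre. So this $\tilde D_4$, which has weight $6$, has more than one multisection, a contradiction.
\end{proof}

\section{Nodes and arms}

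Assume that the conclusion of Lemma \ref{lem:cubic} holds. By (F1), one connected component $\Gamma_0$ of $\Gamma$ is hyperbolic and the others are negative definite. The trivalent vertices of $\Gamma_0$ will be called \emph{nodes}. There is at least one, as paths and cycles are not hyperbolic.

From each node we follow the three edges until we reach a node or a leaf. This gives three \emph{arms}, called \emph{inner} or \emph{outer} accordingly. An arm has \emph{length} $\ell$ if it contains $\ell-1$ vertices that are not nodes, say $C_1,\dots,C_{\ell-1}$ in this order. Two nodes are \emph{joined} if an arm leads from one to the other. We note:
\begin{enumerate}
\item[(A1)] If an arm of length $\ell$ joins two distinct nodes, then $\Gamma$ contains a fibre of weight at most $2\ell+6$.
\item[(A2)] If some node has no outer arm of length $2$, then $\Gamma$ contains a fibre of weight at most $12$.
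\end{enumerate}
Indeed, one finds $\tilde D_{\ell+4}$, resp.\ $\tilde E_6$, or else a cycle of smaller weight.

The projection of a node $u$ to the orthogonal complement of all non-nodes is the effective $\QQ$-divisor
\[
u^*=u+\sum_{\text{arms of }u}\ \sum_{i=1}^{\ell-1}\Big(1-\frac i\ell\Big)C_i .
\]
Let $Q$ be the Gram matrix of the $u^*$. If no arm returns to its starting node, then
\begin{equation}\label{eq:Q}
(u^*)^2=1-\sum_{\text{arms of }u}\frac1\ell,\qquad
u^*.v^*=\sum_{\text{arms from $u$ to }v}\frac1\ell\quad(u\neq v).
\end{equation}
The non-nodes span a negative definite lattice. So $Q$ has corank $\kappa$ and a positive eigenvalue. In particular, \emph{there are at least $\kappa+1$ nodes}.

Call a labelling \emph{balanced} if at each vertex the sum of the neighbouring labels exceeds twice the label by exactly $1$. Then $q(a)=|a|$. Table \ref{tab} lists eight graphs with balanced labellings; each arm is given by the labels of $C_1,\dots,C_{\ell-1}$. By Lemma \ref{lem:imm}, if one of these graphs immerses in $\Gamma$, then the last column bounds $\mu$.

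\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|p{0.76\textwidth}|c}
 & graph and labels & $|a|$\\ \hline
$T_1$ & one node $231$ with arms $(115)$, $(153,76)$, $(195,160,126,93,61,30)$ & $1240$\\
$T_2$ & two nodes $48$, each with outer arms $(\frac{47}2)$, $(31,15)$, joined by $(\frac{85}2,38,\frac{69}2,32,\frac{61}2,30,\frac{61}2,32,\frac{69}2,38,\frac{85}2)$ & $620$\\
$T_3$ & one node $100$ with arms $(\frac{99}2)$, $(\frac{147}2,48,\frac{47}2)$, $(78,57,37,18)$ & $\frac{969}2$\\
$T_4$ & three nodes $13$, each with an outer arm $(6)$, joined pairwise by $(\frac{21}2,9,\frac{17}2,9,\frac{21}2)$ & $\frac{399}2$\\
$T_5$ & four nodes $\frac{11}2$, joined pairwise by $(4,\frac72,4)$ & $91$\\
$T_6$ & two nodes $10$, joined by $(9,9)$, each with two outer arms $(6,3,1)$ & $78$\\
$T_7$ & a node $12$, joined by $(\frac{25}3,\frac{17}3)$ to each of three nodes $4$, which have two outer arms $(\frac53,\frac13)$ each & $78$\\
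$T_8$ & two nodes $\frac{96}7$, $\frac{81}7$, joined by $(\frac{85}7)$; the first has two outer arms $(\frac{57}7,\frac{25}7)$, the second has outer arms $(\frac{47}7,\frac{20}7)$, $(\frac{37}7)$ & $\frac{530}7$
\end{tabular}
\medskip
\caption{Balanced labellings}\label{tab}
\end{table}

\begin{rem}
The labellings of $T_1,\dots,T_5$ are Weyl vectors familiar from the theory of hyperbolic reflection groups (cf.\ \cite{Borcherds}). The graph $T_8$ and a subgraph of $T_6$ are used in \cite[\S\S7, 9]{RS}.
\end{rem}

\section{Small corank}

\begin{prop}\label{prop:small}
One has $\mu\leq1240$. If $\kappa\geq1$, then $\mu\leq620$. If $\kappa\geq2$, then $\mu\leq\frac{399}2$.
\end{prop}

\begin{proof}
Suppose that $\mu>620$. By \eqref{eq:w}, all fibres have weight at least $18$. By (A1) and (A2), inner arms have length at least $6$, and every node has an outer arm of length $2$. If the other two arms of a node both had length at least $4$, then $\Gamma_0=\tilde E_7$ or $T_3$ would immerse. Both are impossible, so each node has a second outer arm, of length $2$ or $3$.

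Hence there are at most two nodes. If $\ell$ is the length of the third arm, then
\[
Q=\big(e-\tfrac1\ell\big)\quad\text{or}\quad
Q=\begin{pmatrix}e-\frac1\ell&\frac1\ell\\[2pt] \frac1\ell&e'-\frac1\ell\end{pmatrix}.
\]
Here $e,e'$ are $0$ or $\frac16$ according as the second outer arm has length $2$ or $3$. As $Q$ has a positive eigenvalue, we may assume $e=\frac16$, and $\ell\geq7$ in the first case. Thus $T_1$ immerses, and $\mu\leq1240$. If $\kappa\geq1$, we are in the second case with $\det Q=0$, that is, $ee'\ell=e+e'$. This forces $e'=\frac16$ and $\ell=12$. So $\Gamma_0=T_2$, contradicting $\mu>620$.

Now suppose that $\kappa\geq2$ and $\mu>\frac{399}2$. Every fibre has $m(F)+c(F)\geq4$, and
\[
B(14,3,1)=\tfrac{476}3,\qquad B(14,2,2)=188,\qquad B(12,1,3)=191 .
\]
So there is no fibre of weight at most $12$. By (A2), every node is adjacent to a leaf of $\Gamma$. A leaf adjacent to a multisection cannot belong to one of the $c(F)$ fibres, so always $c(F)\leq2$. The first two values above now exclude all fibres of weight at most $14$. By (A1), inner arms have length at least $5$.

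There are at least three nodes, each with at most two inner arms, so they are arranged in a chain or in a circle. For a chain, $Q$ is tridiagonal with nonzero entries next to the diagonal, whence $\kappa\leq1$. So they form a circle, and $(u^*)^2\geq\frac12-\frac25>0$ for all $u$. By (F1) any two nodes are joined, so there are exactly three. Then $Q$ is symmetric of rank one with all row sums $\frac12$, so all its entries are $\frac16$. Hence $\Gamma_0=T_4$, a contradiction.
\end{proof}

\section{Corank at least three}\label{s:large}

Let $\kappa\geq3$, and let $\ell_0$ be the least length of an arm joining two distinct nodes. By \eqref{eq:mc} and Lemma \ref{lem:cubic}, every fibre $F$ in $\Gamma$ satisfies
\begin{equation}\label{eq:5}
m(F)+c(F)\geq5,\qquad c(F)\leq3 .
\end{equation}
If $c(F)=3$, then all multisections of $|F|$ in $\Gamma$ are nodes.

\begin{prop}\label{prop:large}
If $\kappa\geq3$, then one of the following holds:
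\begin{enumerate}
\item[(a)] $\ell_0\leq3$ and $\mu\leq78$;
\item[(b)] $\Gamma_0=T_5$, and thus $\ell_0=4$, $\kappa=3$ and $\mu\leq91$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{The case $\ell_0=1$}
There is a fibre $\tilde D_5$, of weight $8$. By \eqref{eq:5}, we have $\mu\leq B(8,3,1)=\frac{176}3$ or $\mu\leq B(8,2,3)=62$.

\subsection{The case $\ell_0=2$}
There is a fibre $F$ of type $\tilde D_6$. Its four ends are not nodes. So each end meets at most one multisection, and the other components meet none. If $m(F)\geq3$, then $T_8$ immerses.

Otherwise $c(F)=3$. A multisection $s$ is then a node at distance $2$ from a node $u$ of $F$. Consider the $\tilde D_6$ with nodes $s$ and $u$. Three of its ends have a further neighbour: the central vertex of $F$, and the two neighbours of $s$ in the other fibres. So $T_8$ immerses again, and $\mu<78$.

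\subsection{The case $\ell_0\geq3$}
\emph{Every cycle contains at least three nodes.} Otherwise the cycle would be a fibre with $m\leq2$, hence $c=3$. Its multisections would then be nodes adjacent to nodes.

Thus no arm returns to its starting node, and two nodes are joined by at most one arm. Each inner arm of length $\ell$ therefore defines a fibre $\tilde D_{\ell+4}$.

\smallskip
\emph{First suppose that some node $u$ has an outer arm of length $2$.} Choose an inner arm of length $\ell$ from $u$ to a node $v$, and let $F$ be the corresponding fibre. One end of $F$ is a leaf of $\Gamma$, so $m(F)\leq3$. The multisections lie at distance $2$ from $u$ or $v$. Hence they are not nodes, and $c(F)\leq2$. It follows that $m(F)=3$, $c(F)=2$, and \eqref{eq:mc} is an equality.

Let $F'$ be the second fibre. Each multisection has one neighbour in $F$, one in $F'$, and no other. So we have three disjoint sections: $s_1$ on the side of $u$, and $s_2,s_3$ on the side of $v$. By equality in \eqref{eq:mc}, the class $s_i-s_j$ is a rational combination of fibre components in $\Gamma$. Computing its square gives
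\[
4=\contr_F(s_i,s_j)+\contr_{F'}(s_i,s_j)\qquad(i\neq j),
\]
with the local terms of the height formula \cite{Shioda}. Such a term is $0$ if the two sections meet the same component. Otherwise it is $\frac43$ for $\tilde E_6$ and $\frac32$ for $\tilde E_7$. For $\tilde D_n$ it is $1$ if the two ends met have a common neighbour, and $\frac n4$ if not. So, for three sections and a fibre whose graph is a tree, the largest of the three terms occurs at least twice. In our situation, however,
\[
\contr_{F'}(s_2,s_3)=3,\qquad \contr_{F'}(s_1,s_2)=\contr_{F'}(s_1,s_3)=3-\tfrac\ell4 .
\]
Hence $F'$ is a cycle. The vertex $v'$ of $F'$ met by $s_2$ is a node, joined to $v$ by an arm of length $3$. All arms of $v$ and $v'$ are inner, of length at least $3$. So $T_6$ immerses, and (a) holds.

\smallskip
\emph{Now suppose that all arms have length at least $3$.} By \eqref{eq:Q}, we have $(u^*)^2\geq0$ for every node $u$, with equality only if its three arms have length $3$.

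If any two nodes are joined, then there are exactly four nodes and no outer arms. The matrix $Q$ has rank one and row sums $1$, so all its entries are $\frac14$. This is case (b).

Otherwise, let $u$ be a node that is not joined to some other node. By (F1), its three arms have length $3$. Hence $\ell_0=3$, and $E=3u^*$ is a fibre $\tilde E_6$ whose multisections are the nodes joined to $u$. If there are three of them, then $T_7$ immerses, and (a) holds.

If not, then $m(E)=2$ and $c(E)=3$. Let $s,s'$ be the two multisections. The arms of $s$ enter three different fibres. As a fibre is not a path, each arm reaches a node inside its fibre. So $s$ has three inner arms and is not joined to $s'$. The previous paragraph then applies to $s$ in place of $u$. This proves Proposition \ref{prop:large}. \qed

\section{Proofs of the upper bounds}

The next lemma is a special case of Szpiro's discriminant inequality (see \cite{PS}). We include the short proof.

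\begin{lemm}\label{lem:szpiro}
Let $p\neq2,3$. Suppose that a genus one fibration on $X$ has a fibre of type $\IK_n^*$ with $1\leq n\leq4$. If $n_t$ is the number of components of the fibre at $t$, then $\sum_t(n_t-1)\leq18$.
\end{lemm}

\begin{proof}
The Jacobian fibration is a K3 surface with the same fibre types (\cite[Ch.~11]{Huybrechts}, \cite[Thm.~6.6]{LLR}). Write it as $y^2=x^3+ax+b$ with $\deg a\leq8$, $\deg b\leq12$ and a smooth fibre at infinity. Put $\Delta=4a^3+27b^2$ and $\omega=2ab'-3a'b$. The terms of degree $19$ in $\omega$ cancel, so $\deg\omega\leq18$. Moreover,
\[
a\Delta'-3a'\Delta=27\,b\,\omega .
\]
At a fibre $\IK_\nu$ this gives $\ord\omega\geq\nu-1$. At a fibre $\IK^*_\nu$ with $\nu\geq1$, the orders of $a,b,\Delta$ are $2,3,\nu+6$. So $\ord\omega\geq\nu+4$, with equality if $\nu\neq0$ in the ground field. Taking $\nu=n$ shows that $\omega\neq0$.

For the types $\III,\IV,\IK_0^*,\IV^*,\III^*,\II^*$, the number $\ord a+\ord b-1$ is at least $2,3,4,6,7,8$, respectively. Thus $\ord_t\omega\geq n_t-1$ for all $t$, and the claim follows.
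\end{proof}

\begin{prop}\label{prop:P}
Let $p\neq2,3$ or $\rho(X)\leq20$. If $\Gamma$ is hyperbolic with $\#\Gamma=25$ and $\mu>48$, then $\Gamma\cong\cP$.
\end{prop}

\begin{proof}
By \eqref{eq:kappa} we have $\kappa\geq3$, so $\ell_0\leq4$ by Proposition \ref{prop:large}. As seen in Section \ref{s:large}, an inner arm of length $\ell_0$ gives a fibre $F$ of type $\IK^*_{\ell_0}$. We have $r(F)\leq18$, by Lemma \ref{lem:szpiro} or because $\rho(X)\leq20$. So \eqref{eq:r} yields
\[
m(F)+c(F)\geq7,
\]
and in particular $m(F)\geq4$. Since $B(8,4,1)=48$, this excludes $\ell_0=1$. Thus no two nodes are adjacent. It follows that $m(F)\leq4$, hence $m(F)=4$ and $c(F)=3$.

The four multisections are nodes, with one neighbour in each of the three fibres. These neighbours are not nodes, so they are pairwise distinct ends of the fibres. Each fibre thus has four ends, and is of type $\tilde D_n$ with $n\geq6$. As $25=4+3\cdot7$, all three are of type $\tilde D_6$, and $\Gamma$ has no further vertices.

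The two nodes of each fibre split the four sections into two pairs. If two fibres gave the same splitting, then $\Gamma$ would contain an $8$-cycle with four multisections, again contradicting $B(8,4,1)=48$. So each of the three splittings occurs once. This determines $\Gamma$ up to isomorphism. The graph $\cP$ has this form, since it has girth $10$ and since deleting four independent vertices from the Petersen graph leaves three disjoint edges.
\end{proof}

Given a configuration $\cP$ on $X$, put
\[
W=\tfrac52\,(\text{sum of the 10 nodes})+2\,(\text{sum of the other 15 curves}).
\]
Then
\begin{equation}\label{eq:W}
W.C=1\quad\text{for all }C\in\cP,\qquad W^2=\wt(W)=55 .
\end{equation}

\subsection*{Proof of Theorems \ref{thm} (i), (ii) and \ref{thm2} (i)}
Let $2h>48d^2$, and let $\Gamma$ be any set of 25 rational curves of degree at most $d$. It is hyperbolic by Lemma \ref{lem:para} and (F3), and $\mu>48$ by \eqref{eq:hodge}. So $\Gamma\cong\cP$. Now \eqref{eq:W} and \eqref{eq:hodge} give $2h\leq55d^2$.

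If there were 26 such curves, then deleting any one would leave $\cP$, which has 30 edges. Their graph would be regular, of some valency $v$ with $13v-v=30$. This is impossible. \qed

\subsection*{Proof of the bounds in Theorem \ref{thm3}}
If the conclusion fails, then Lemma \ref{lem:para} provides a finite hyperbolic set of at least $\rho(X)+j$ rational curves of degree at most $d$. It has $\kappa\geq j$ by \eqref{eq:kappa} and $\mu>\gamma_j$ by \eqref{eq:hodge}. This contradicts Proposition \ref{prop:small} or \ref{prop:large}. \qed

\subsection*{Proof of the bounds in Theorem \ref{thm2} (ii)}
If the conclusion fails, then Lemma \ref{lem:para} and (F3) provide a finite hyperbolic set $\Gamma$ of at least 25 rational curves of degree at most $d$. We have $\kappa\geq3$ and $\mu>78$. By Proposition \ref{prop:large}, $\Gamma_0=T_5$, $\kappa=3$ and $\mu\leq91$. This settles $p=2$.

For $p=3$, note that $\#\Gamma=25$ and $\rho(X)=22$. The three curves outside $\Gamma_0$ span a root lattice of determinant $-4$, $-6$ or $-8$. One node and the 18 non-nodes of $T_5$ span a lattice of determinant $4^6\cdot\frac14$. Together they give a sublattice of finite index in $\Pic(X)$ whose determinant is not divisible by $9$. This contradicts (F4). \qed

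\begin{rem}
These proofs use only that $H$ is nef and big. So the bounds also hold for quasi-polarized surfaces, with the curves of degree zero included in the count (compare \cite[Thm.~1.1]{RS-quasi}).
\end{rem}

\section{K3 surfaces with 25 rational curves}

In this section $p\neq2,3$. We prove Theorem \ref{thm} (iii) and Remark \ref{rem:lines}.

\subsection{The lattice}
Suppose that $X$ contains a configuration $\cP$, and let $L\subset\Pic(X)$ be the lattice it generates. By \eqref{eq:W}, we have $W\in L^\vee$; also $2W\in L$. As in the proof of Proposition \ref{prop:P}, the graph $\cP$ consists of three fibres $\tilde D_6$ of one fibration and four sections.

\begin{lemm}\label{lem:L}
The lattice $L$ is primitive, of rank $20$ and determinant $-4$. If $L^\perp\neq0$, then the following hold:
\begin{enumerate}
\item[(a)] $p\equiv3\bmod4$ and $L^\perp\cong\langle-2p\rangle^2$;
\item[(b)] the maximum of $Z^2$ over all $Z\in L^\perp\otimes\QQ$ with $W+Z\in\Pic(X)$ is $-p$.
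\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:Q}, $2Q+1$ is the adjacency matrix of the Petersen graph. Its eigenvalue $1$ has multiplicity $5$, so $L$ has rank $20$. The three fibres and one section generate $U\oplus D_6^3$, of determinant $-64$. The four sections lie in different cosets of this sublattice. So any even overlattice of $L$ has determinant $-4$ or $-1$, and the signature $(1,19)$ rules out $-1$. This proves the first claim.

Let $L^\perp\neq0$, so that (F4) applies. As $L$ is unimodular at $p$, the discriminant group of the rank two lattice $L^\perp$ has $p$-part $(\ZZ/p\ZZ)^2$. As $\Pic(X)$ is unimodular away from $p$, the remaining part is glued to $L^\vee/L$ by an anti-isometry. Hence $L^\perp$ is an even binary lattice of determinant $4$, scaled by $p$. So it has an orthogonal basis $e_1,e_2$ with $e_i^2=-2p$.

The discriminant form of $L$ is therefore $\langle p/2\rangle^2$. Its signature modulo $8$ is $\pm2$ according as $p\equiv\pm1\bmod4$. By Milgram's formula this signature is $1-19\equiv-2$, which gives (a).

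The gluing provides some $Z$ with $W+Z\in\Pic(X)$. Any such $Z$ is of the form $(a_1e_1+a_2e_2)/2$ with $a_i\in\ZZ$. Since $55+Z^2$ is even, both $a_i$ are odd. We may change $Z$ by any element of $L^\perp$, and (b) follows.
\end{proof}

\begin{lemm}\label{lem:6}
Let $G\in\Pic(X)\otimes\QQ$. If the numbers $G.C$ for $C\in\cP$ are nonnegative integers, not all zero, then $G.W\geq6$.
\end{lemm}

\begin{proof}
Pick $C\in\cP$ with $G.C>0$. The Petersen graph is vertex- and edge-transitive, so we may assume that $C$ lies in one of the three fibres $\tilde D_6$. Then $G$ is positive on the fibre class, hence on some component of each of the three. All coefficients of $W$ are at least $2$.
\end{proof}

\subsection{The upper bound in Theorem \ref{thm} (iii)}
For even $d$ this is part (i). Let $d$ be odd, $S_d>24$ and $2h>48d^2$. By part (ii), the curves form a configuration $\cP$.

If all 25 curves have degree $d$, then $Z=H-dW$ is orthogonal to $L$, and $W+Z\in\Pic(X)$. Here $Z\neq0$, since $W^2$ is odd. Lemma \ref{lem:L} gives $p\equiv3\bmod4$ and $2h\leq55d^2-p$. For $d=1$ this is the only case. It contradicts $2h>48$, which proves the bound in Remark \ref{rem:lines}.

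Otherwise, Lemma \ref{lem:6} applies to $dW-H$. So $H.W\leq55d-6$, and
\[
2h\leq\frac{(55d-6)^2}{55}=55d^2-12d+\frac{36}{55}.
\]
As $55d^2-12d$ is odd, we get $2h\leq55d^2-12d-1$. For $d\geq3$ this number exceeds $48d^2$, so the assumption $2h>48d^2$ was no restriction.

\subsection{Vinberg's surface}
We recall the construction from \cite{Vinberg}. The ten lines on the quintic del Pezzo surface form a divisor in $|-2K|$ with 15 double points, and their dual graph is the Petersen graph. Blow up these points, and let $X$ be the double cover branched along the strict transforms of the lines. Then $X$ is a K3 surface. The ten ramification curves and the preimages of the 15 exceptional curves form a configuration $\cP$.

\begin{lemm}\label{lem:ss}
If $p\equiv3\bmod4$, then $L^\perp\neq0$ on this surface.
\end{lemm}

\begin{proof}
The surface is the minimal resolution of the double plane $w^2=xyz\,g$, where $g=(x-y)(y-z)(z-x)$. Put $n=(p-1)/2$. Frobenius multiplies the generator $w/(xyz)$ of $H^2(\mathcal O_X)$ by the coefficient of $(xyz)^n$ in $g^n$. For odd $n$ the polynomial $g^n$ is alternating, so this coefficient vanishes. Now use (F4).
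\end{proof}

\subsection{The polarizations}
Fix three fibres $\tilde D_6$ in $\cP$ as above, of class $F$. Let $\Sigma$ be the sum of the four sections, $N$ the sum of the other six nodes, and $M$ the sum of the three central fibre components. Put
\[
V=\tfrac12(\Sigma-N)+F-M .
\]
Then $V.C=1$ for the components of $M$, and $V.C=0$ for all other $C\in\cP$. Hence $V.W=6$ and $V^2=-1$. Moreover $W-V\in L$.

If $p\equiv3\bmod4$, then Lemmas \ref{lem:L} and \ref{lem:ss} give $Z\perp L$ with $Z^2=-p$ and $W+Z\in\Pic(X)$. In the three cases of Theorem \ref{thm} (iii) we take, respectively,
\[
H=dW,\qquad H=dW+Z,\qquad H=dW-V .
\]
These classes are integral, with squares $55d^2$, $55d^2-p$ and $55d^2-12d-1$. All curves of $\cP$ have degree $d$ or $d-1$. It remains to check Criterion \ref{crit} for the curves $C\notin\cP$.

By Lemma \ref{lem:L}, such a curve does not lie in $L^\perp$. So $s=C.W\geq6$ by Lemma \ref{lem:6}. The component $C'$ of $C$ orthogonal to $W$ satisfies
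\[
-C'^2=\frac{s^2}{55}-C^2\leq\frac{s^2}{55}+2\leq\frac{s^2}{13}.
\]
Write $H=\alpha W+H'$ with $H'\perp W$, and put $\beta=-H'^2$. Cauchy--Schwarz in the negative definite space $W^\perp$ gives
\begin{equation}\label{eq:ample}
H.C\geq s\big(\alpha-\sqrt{\beta/13}\,\big).
\end{equation}
In the three cases, $(\alpha,\beta)$ equals $(d,0)$, $(d,p)$ and $(d-\frac6{55},\frac{91}{55})$. Here $d\geq2$ in the first case, $d\geq3$ in the other two, and $p<12d$ in the second. So the bracket exceeds $1$, and $H.C>6$. Thus $H$ is very ample, which completes the proof of Theorem \ref{thm}. \qed

\smallskip
Finally let $d=1$, $p=7$ and $H=W+Z$, so that $H^2=48$. By \eqref{eq:ample}, $H.C>0$ for all curves. If $C^2=0$, then $-C'^2=s^2/55$, so $H.C\geq6(1-\sqrt{7/55})>2$. Hence $H$ is very ample and maps the curves of $\cP$ to 25 lines, as claimed in Remark \ref{rem:lines}.

\section{Optimality in Theorems \ref{thm2} and \ref{thm3}}

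Suppose that $X$ contains a configuration $\Gamma_0\sqcup R$ of $(-2)$-curves, and that $\Gamma_0$ has a balanced rational labelling of sum $\gamma$. The corresponding $\QQ$-divisor $D$ is nef. It has $D^2=\gamma$, degree $1$ on the curves of $\Gamma_0$, and degree $0$ on those of $R$.

Fix an ample divisor $A$. Let $H$ be a very ample multiple of $nD+A$, and let $d$ be the largest degree of a curve in the configuration. Then $H^2/d^2\to\gamma$ as $n\to\infty$. Since $D^2>0$, the curves are not fibre components of one fibration. So it suffices to exhibit such configurations with enough curves.

Let $T_9$ be the graph obtained from $K_{3,3}$ by inserting two vertices in each edge; it occurs on Vinberg's surface $X_3$ \cite{Vinberg}. The labels $4$ on the nodes and $3$ elsewhere are balanced, with sum $78$. Consider the following K3 surfaces.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
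\begin{tabular}{c|l|l|l|c|c}
$p$ & equation & reducible fibres & $\Gamma_0+R$ & curves & $\gamma$\\ \hline
$7$ & $y^2=x^3+x+t^7$ & $\II^*,2\IK_7$ & $T_1+2A_6$ & 22 & $1240$\\
$0$ & $y^2=x^3+t^5(t-1)^5$ & $2\II^*,\IV$ & $T_1+E_8+A_2$ & 20 & $1240$\\
$0$ & the same & $2\II^*,\IV$ & $T_2+A_2$ & 21 & $620$\\
$0$ & $y^2+(t^2+3)xy+y=x^3$ & $\IK_{18},\IK_2$ & $T_4+A_1$ & 22 & $\frac{399}2$\\
$0$ & $y^2+t(4-t)xy+t^2y=x^3$ & $\IK_{12},\IV^*,\IK_2$ & $T_5+A_1$ & 23 & $91$\\
$2$ & the same & $\IK_{12},\IV^*,\IK_4$ & $T_5+A_3$ & 25 & $91$\\
$0$ & $y^2=x^3+t^4(t-1)^4$ & $3\IV^*$ & $T_9$ & 24 & $78$\\
$3$ & the same (quasi-elliptic) & $3\IV^*,\IV$ & $T_9+A_2$ & 26 & $78$
\end{tabular}
\end{center}

The fibre types follow from Tate's algorithm. In the last row they are read off from the singularities $E_6$ at $t=0,1,\infty$ and $A_2$ at $t=-1$. The fibrations in characteristics $2$ and $3$ appear among the exceptional cases of \cite[\S9]{RS}.

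In the first three rows, $\Gamma_0$ consists of the zero section and one or two fibres $\II^*$. In the other rows, the zero section and the two sections with $x=0$ are disjoint and form a group of order $3$. They meet the same component of each fibre $\IK_2$, $\IK_4$ or $\IV$. As their heights vanish, they meet the three simple components of each $\IV^*$, and equally spaced components of $\IK_{12}$ and $\IK_{18}$. These sections and the latter fibres make up $\Gamma_0$. In all rows, $R$ consists of the non-identity components of the remaining reducible fibres.

This proves the optimality statements in Theorems \ref{thm2} and \ref{thm3}. \qed

\end{document}
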